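\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{assumption}[equation]{Assumption}

\newcommand{\C}{\mathbb{C}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sK}{\mathcal{K}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{A Short Proof of the Geometrical McKay Correspondence
for Isolated Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

\subsection{Crepant Resolutions and the Cartan Matrix}

Let $G$ be a finite subgroup of $SL(n,\C)$, with irreducible representations
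$R_0,\dots,R_r$, the first being trivial. For $n=2,3$ the $G$-Hilbert scheme
$X$ is a crepant resolution of $\C^n/G$, and each $R_i$ determines a
tautological bundle $\sR_i$ on it. The geometrical McKay correspondence
computes intersection numbers of these bundles from the character table
of $G$.

\paragraph{The case $n=2$.}
McKay \cite{McK} attached to $G$ a Cartan matrix $C$ of type $ADE$. By the
work of Gonzalez-Sprinberg and Verdier \cite{GV} and of Kronheimer and
Nakajima \cite{KN}, the numbers $\int_X c_1(\sR_i)c_1(\sR_j)$ are the entries
of $-C^{-1}$.

\paragraph{The case $n=3$.}
For an isolated singularity $\C^3/G$, Degeratu \cite{Deg} introduced a
skew-symmetric Cartan matrix $C$ (Definition~\ref{def:cartan}) and gave the
formula
\begin{equation}\label{eq:main}
 \left[\int_X\bigl(\ch(\sR_i)-\rk\sR_i\bigr)
             \bigl(\ch(\sR_j^*)-\rk\sR_j\bigr)\right]_{i,j=1,\dots,r}
 =C^{-1}.
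\end{equation}
Her approach uses a Ricci-flat ALE metric, the Atiyah--Patodi--Singer theorem
in weighted Sobolev spaces, and a computation of $\eta$-invariants. Degeratu
and Walpuski \cite{DW} carried it out for all moduli spaces of
$G$-constellations with generic stability parameter. They obtain the
required vanishing of the index from the derived equivalence of Bridgeland,
King and Reid \cite{BKR}.

There is also an algebraic route, credited in \cite{DW} to a referee: apply
Riemann--Roch to the dual bases of $K$-theory found by Ito and Nakajima
\cite{IN}. That deduction is short, but the theorem behind it is not. In
\cite{IN} it rests on a resolution of the diagonal of $X\times X$, whose
exactness is checked by an analysis of pairs of torus-fixed ideals. In
\cite{BKR} it follows from the derived equivalence, which is proved with the
intersection theorem of commutative algebra.

\subsection{Scope and Main Result}

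We prove \eqref{eq:main} under the hypotheses of \cite{Deg}
(Theorem~\ref{thm:main}). The proof needs no index theory on noncompact
manifolds, no complex on $X\times X$ and no derived equivalence. We do not
need to know that the $\sR_i$ generate $K$-theory or cohomology.

What replaces these is a direct proof that $\sR_i\otimes\sR_j^*$ has no higher
cohomology. It consists of three implications:
\[
 H^1(\sR_j)=0\ \Rightarrow\ H^2(\sR_j^*)=0\ \Rightarrow\
 H^2(\sR_i\otimes\sR_j^*)=0\ \Rightarrow\ H^1(\sR_i^*\otimes\sR_j)=0 .
\]
The starting point and the middle implication hold because tautological
bundles are generated by their sections. The other two implications are Serre
duality. The Koszul complex of $\C^3$ and the Hirzebruch--Riemann--Roch
theorem then give \eqref{eq:main}.

\subsection{Overview}

Section~\ref{sec:geometry} describes the tautological bundles, and
Section~\ref{sec:integration} explains the meaning of the integral.
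Section~\ref{sec:vanishing} proves the vanishing theorem.
Section~\ref{sec:mckay} deduces the formula and ends with an account of the
ideas borrowed from earlier work.

\section{The $G$-Hilbert Scheme and its Tautological Bundles}
\label{sec:geometry}

\begin{assumption}\label{ass}
The nontrivial finite group $G\subset SL(3,\C)$ acts freely on
$\C^3\setminus\{0\}$, and $\pi\colon X\to\C^3/G$ is the crepant resolution
given by the $G$-Hilbert scheme.
\end{assumption}

This is the setting of \cite{Deg}, and we recall what it entails. Such a
group is cyclic \cite{KuN}, so we may take it to be diagonal in coordinates
$z_1,z_2,z_3$. The variety $X$ is the component containing the free orbits in
the scheme of $G$-invariant finite subschemes $Z\subset\C^3$ for which
$H^0(\sO_Z)$ is the regular representation. That it is a crepant resolution is
Nakamura's toric theorem \cite{Nak}. Thus $\pi$ is projective,
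$K_X\cong\sO_X$, and $X$ is a smooth toric variety whose fan subdivides the
positive octant. We need nothing more about the fan. Put
\[
 E=\pi^{-1}(0),\qquad U=X\setminus E=(\C^3\setminus\{0\})/G,
\]
and let $q\colon\C^3\setminus\{0\}\to U$ be the quotient map. Sheaves and
their cohomology are algebraic.

Write $Q=\C^3$ for the defining representation and
$S=\Sym Q^*=\C[z_1,z_2,z_3]$. The algebras $H^0(\sO_Z)$ are the fibers of a
vector bundle $\sR$ on $X$. By construction it is a $G$-equivariant quotient
algebra of $S\otimes\sO_X$, and $\sR|_U=q_*\sO$.

\begin{definition}\label{def:taut}
The \emph{tautological bundle} of a representation $V$ of $G$ is
$\sR_V=(\sR\otimes V)^G$. We write $\sR_i$ for $\sR_{R_i}$.
\end{definition}

Each $\sR_i$ is a line bundle, and $\sR_0=\sO_X$. The restriction of $\sR_V$
to $U$ is the associated bundle $(\C^3\setminus\{0\})\times_GV$. In the
language of \cite{Deg}, $\sR_V$ has fiber $V$ at infinity.

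\begin{lemma}\label{lem:sections}
Let $V,W$ be representations of $G$, and let $\sF=\sR_V\otimes\sR_W^*$.
\begin{enumerate}
\item[(i)] $\sR_V$ is generated by its global sections.
\item[(ii)] $H^0(X,\sF)=H^0(U,\sF)=(S\otimes V\otimes W^*)^G$ and
$H^1(U,\sF)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), tensor the surjection $S\otimes\sO_X\to\sR$ with $V$ and take
invariants.

For (ii), note that $\sF|_U$ is the bundle associated with $V\otimes W^*$, so
\[
 H^k(U,\sF)=\bigl(H^k(\C^3\setminus\{0\},\sO)\otimes V\otimes W^*\bigr)^G .
\]
The group $H^k(\C^3\setminus\{0\},\sO)$ is $S$ for $k=0$ and zero for $k=1$.
Since $S$ acts on $\sR$ over all of $X$, every element of
$(S\otimes\Hom(W,V))^G$ defines a map $\sR_W\to\sR_V$ on $X$. Hence the
injective restriction map $H^0(X,\sF)\to H^0(U,\sF)$ is onto.
\end{proof}

\section{Integration on the Crepant Resolution}\label{sec:integration}

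The manifold $X$ is the interior of a compact manifold whose boundary $S^5/G$
is a rational homology sphere. In de Rham cohomology, therefore,
$H^k_c(X)\to H^k(X)$ is an isomorphism for $k=2,4$, and $H^6(X)=0$.

\begin{definition}\label{def:int}
For $\alpha,\beta\in H^2(X)\oplus H^4(X)$ set
$\int_X\alpha\beta=\int_X\gamma\wedge\beta$, where $\gamma$ is any closed form
with compact support that represents $\alpha$.
\end{definition}

Only the components of $\gamma$ in degrees $2$ and $4$ contribute, so the
choice of $\gamma$ is immaterial.

In \cite{Deg} the integral arises as an integral of curvature forms. The next
lemma, a scaling argument of the kind used in \cite{KN,Deg}, shows that the
two readings agree. It is not used in the rest of the paper. Let $B_a$ be
multiplication by $z_a$ on $\sR\cong\bigoplus\sR_i$. The description of $X$ as
a K\"ahler quotient gives the $\sR_i$ Hermitian metrics such that the section
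$1$ has length one and $\sum_a[B_a,B_a^*]$ is a constant scalar $\zeta_i$ on
each $\sR_i$. The natural connections are the Chern connections of these
metrics.

\begin{lemma}
With the Chern--Weil forms of the natural connections, the integrals in
\eqref{eq:main} converge to the values given by Definition~\ref{def:int}.
\end{lemma}

\begin{proof}
The characters of $G$, viewed as functions on the orbit $Gz$, form a
holomorphic frame $e_0=1,e_1,\dots,e_r$ of $q^*\sR$. We have
$B_ae_i=z_ae_{\sigma_a(i)}$, and each permutation $\sigma_a$ is a single cycle
because the action is free. Put $u_i=\log|e_i|^2$ and $\rho=|z|$. The condition
on the metrics says that $u_0=0$ and, for $i\geq1$,
\[
 \frac{\partial\Phi}{\partial u_i}=\rho^{-2}\zeta_i,
 \qquad\text{where }
 \Phi=\sum_{a,k}|z_a/\rho|^2\exp(u_{\sigma_a(k)}-u_k).
\]
As a function of $u_1,\dots,u_r$, $\Phi$ has positive definite Hessian and a
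critical point at $0$. So the solution is unique. By the implicit function
theorem it is a smooth function of $(z/\rho,\rho^{-2})$ near $\rho^{-2}=0$,
and it vanishes there. Near infinity the Chern form of $\sR_i$ is thus
$F_i=d\alpha_i=O(\rho^{-4})$, where $\alpha_i=O(\rho^{-3})$ is a constant
multiple of $\partial u_i$. Extend $\alpha_i$ smoothly to $X$. Then
$F_i-d\alpha_i$ has compact support, and Stokes' theorem gives
$\int_{\rho\leq s}d\alpha_i\wedge F_j\wedge F_k=O(s^{5-3-8})\to0$.
\end{proof}

\section{A Vanishing Result on the Crepant Resolution}\label{sec:vanishing}

We use three textbook facts, none of which is specific to tautological
bundles.
\begin{enumerate}
\item[(a)] $H^k(X,\sF)=0$ for $k\geq3$ and every coherent sheaf $\sF$, since
$\pi$ is projective with affine target and fibers of dimension at most two
\cite[III.11.2]{Har}. In particular $H^2(X,-)$ preserves surjections of
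coherent sheaves.
\item[(b)] (Demazure vanishing \cite[Theorem 9.2.3]{CLS}.) On a toric variety
whose fan has convex support, a line bundle generated by its sections has no
higher cohomology.
\item[(c)] (Serre duality with supports \cite[Corollary 3.5.15]{Ish}.) On a
resolution $X$ of an affine isolated threefold singularity with exceptional
fiber $E$, every vector bundle $\sF$ satisfies
$H^1_E(X,\sF)\cong H^2(X,\sF^*\otimes K_X)^*$.
\end{enumerate}
Fact (c) is ordinary Serre duality on a projective compactification of $X$,
applied to the restrictions of $\sF^*\otimes K_X$ to the infinitesimal
neighborhoods of $E$ and combined with the theorem on formal functions.

\begin{theorem}\label{thm:vanishing}
$H^k(X,\sR_i\otimes\sR_j^*)=0$ for all $k>0$ and $0\leq i,j\leq r$.
\end{theorem}

\begin{proof}
For $\sF=\sR_i\otimes\sR_j^*$ consider the exact sequence
\[
 H^0(X,\sF)\to H^0(U,\sF)\to H^1_E(X,\sF)\to H^1(X,\sF)\to H^1(U,\sF).
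\]
By Lemma~\ref{lem:sections}(ii) the first map is onto and the last group is
zero. So $H^1(X,\sF)\cong H^1_E(X,\sF)$. As $K_X$ is trivial, (c) gives
\begin{equation}\label{eq:duality}
 H^1(X,\sR_i\otimes\sR_j^*)\cong H^2(X,\sR_j\otimes\sR_i^*)^*
 \qquad\text{for all }i,j.
\end{equation}
By Lemma~\ref{lem:sections}(i) and (b), $H^1(X,\sR_j)=0$. Since $\sR_0=\sO_X$,
\eqref{eq:duality} turns this into $H^2(X,\sR_j^*)=0$. By
Lemma~\ref{lem:sections}(i) again, $\sR_i\otimes\sR_j^*$ is a quotient of a
finite sum of copies of $\sR_j^*$. Hence (a) gives
$H^2(X,\sR_i\otimes\sR_j^*)=0$ for all $i,j$. Now \eqref{eq:duality} gives the
vanishing of $H^1$, and (a) covers the remaining degrees.
\end{proof}

\section{Geometrical McKay Correspondence}\label{sec:mckay}

\begin{definition}[\cite{Deg}]\label{def:cartan}
Write $R_i\otimes Q=\sum_{k=0}^ra_{ik}R_k$ and
$R_i\otimes\Lambda^2Q=\sum_{k=0}^rb_{ik}R_k$, and put $c_{ik}=a_{ik}-b_{ik}$.
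The \emph{Cartan matrix} of $G$ is $C=[c_{ik}]_{i,k=1,\dots,r}$.
\end{definition}

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass}, the matrix $C$ is invertible and
\[
 \int_X\bigl(\ch(\sR_i)-1\bigr)\bigl(\ch(\sR_j^*)-1\bigr)=(C^{-1})_{ij}
 \qquad(1\leq i,j\leq r).
\]
\end{theorem}

\begin{proof}
Fix $i\geq1$. Take the Koszul complex of $z_1,z_2,z_3$ acting on $\sR$, tensor
it with $R_i$ and pass to invariants. The result is a complex with terms
$\sK_p=(\sR\otimes\Lambda^pQ^*\otimes R_i)^G$ for $p=3,2,1,0$. Since
$\Lambda^pQ^*\cong\Lambda^{3-p}Q$, it reads
\begin{equation}\label{eq:koszul}
 \sR_i\longrightarrow\bigoplus_k\sR_k^{\oplus a_{ik}}
      \longrightarrow\bigoplus_k\sR_k^{\oplus b_{ik}}
      \longrightarrow\sR_i .
\end{equation}
It is exact on $U$, because the $z_a$ have no common zero on
$\C^3\setminus\{0\}$. Its homology sheaves $\sH_p$ are therefore supported on
the compact set $E$. For $0\leq j\leq r$ we compute
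\[
 \chi_j=\sum_p(-1)^p\chi(X,\sH_p\otimes\sR_j^*)
\]
in two ways.

First, $\chi_j$ is the Euler characteristic of the hypercohomology of
$\sK_\bullet\otimes\sR_j^*$. By Theorem~\ref{thm:vanishing} this
hypercohomology is computed by the complex of global sections. By
Lemma~\ref{lem:sections}(ii) that complex is
$(S\otimes\Lambda^\bullet Q^*\otimes R_i\otimes R_j^*)^G$, with the Koszul
differential. Since $S\otimes\Lambda^\bullet Q^*$ resolves $\C$,
\begin{equation}\label{eq:delta}
 \chi_j=\dim(R_i\otimes R_j^*)^G=\delta_{ij}.
\end{equation}

Second, choose a smooth projective compactification $\overline X$ of $X$.
Extend $\sR_j$ to a line bundle on $\overline X$ by taking the closure of a
divisor, and regard the $\sH_p$ as coherent sheaves on $\overline X$. The class
$\sum_p(-1)^p\ch(\sH_p)\in H^*(\overline X)$ restricts to zero on
$\overline X\setminus E$. It is thus represented by a closed form $\gamma$
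with compact support in $X$ and with no component of degree zero. The
Hirzebruch--Riemann--Roch formula
$\chi(\sF)=\int\ch(\sF)\td(\overline X)$ for coherent sheaves on $\overline X$
\cite[\S15.2]{Ful} gives
\[
 \chi_j=\int_X\gamma\,\ch(\sR_j^*)\td(X).
\]
Subtract the case $j=0$, in which $\chi_0=0$. Both $\gamma$ and
$\ch(\sR_j^*)-1$ have degree at least $2$, and $\td(X)-1$ has degree at least
$4$ because $c_1(X)=0$. So the Todd class drops out, and \eqref{eq:delta}
becomes
\[
 \delta_{ij}=\int_X\gamma\,\bigl(\ch(\sR_j^*)-1\bigr).
\]
By \eqref{eq:koszul}, the class of $\gamma$ in $H^*(X)$ is
\[
 \sum_p(-1)^p\ch(\sK_p)=\sum_{k=0}^rc_{ik}\ch(\sR_k)
 =\sum_{k=1}^rc_{ik}\bigl(\ch(\sR_k)-1\bigr),
\]
since $\sum_{k=0}^rc_{ik}=3-3=0$ and $\ch(\sR_0)=1$. By
Definition~\ref{def:int} we conclude that
\[
 \sum_{k=1}^rc_{ik}\int_X\bigl(\ch(\sR_k)-1\bigr)\bigl(\ch(\sR_j^*)-1\bigr)
 =\delta_{ij}\qquad(1\leq i,j\leq r).
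\]
This proves both assertions.
\end{proof}

\subsection{Comments}

The sign in \eqref{eq:main} depends on how the bundles are labeled. We label
them by their fibers at infinity, as in the index computation of
\cite[\S4]{Deg}. Labeling them by $\Hom_G(R_i,\sR)$, as in \cite{IN},
exchanges each representation with its dual. This interchanges $a_{ik}$ and
$b_{ik}$, and the right-hand side becomes $-C^{-1}$.

As a check, let $G$ be the group of scalar matrices of order three, with
$Q=R_1^{\oplus3}$. Then $X$ is the total space of $\sO_{\mathbb P^2}(-3)$, and
$c_1(\sR_k)=kh$ for the hyperplane class $h$. From $[E]=-3h$ we get
$\int_Xh^3=-\frac13$. The $(1,2)$ entry on the left of \eqref{eq:main} is
$\frac12(4-2)\int_Xh^3=-\frac13$. This is also the $(1,2)$ entry of the inverse
of $C=\left(\begin{smallmatrix}0&3\\-3&0\end{smallmatrix}\right)$.

Our proof uses global generation, which can fail on other moduli spaces of
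$G$-constellations. For the extension of \eqref{eq:main} to those spaces we
refer to \cite{DW}.

\subsection{Relationship to Other Results}

The statement of Theorem~\ref{thm:vanishing} is a known consequence of
\cite{BKR}. The complexes \eqref{eq:koszul} and the identity \eqref{eq:delta}
are, up to dualization, those of Ito and Nakajima \cite{IN}. Their connection
with \eqref{eq:main} is discussed in \cite[\S4.2]{Deg}, where it is credited to
a conversation with C\u{a}ld\u{a}raru and King. The last step of our proof is
the use of Riemann--Roch suggested in the introduction of \cite{DW}.

The contribution of this paper is the proof of Theorem~\ref{thm:vanishing},
and hence of \eqref{eq:delta}. Its two ingredients have precedents. Killing
the top cohomology of a tensor product by global generation is the standard
argument when the fibers are curves; see Van den Bergh \cite{VdB}. Duality is
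used to relate the depth of a direct image to the vanishing of cohomology in
\cite[Lemma 3.2.9]{VdB}, and by Dan and Xiong \cite{DX} for small resolutions.
For two-dimensional fibers, Toda and Uehara \cite{TU} construct a tilting
generator from a globally generated ample line bundle $L$ under the hypothesis
$R^2\pi_*L^{-1}=0$. For the bundles $\sR_j$, the duality \eqref{eq:duality}
supplies the analogous vanishing and then also disposes of $H^1$. We are not
aware of an earlier use of this argument for the $G$-Hilbert scheme.

\end{document}
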